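\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thrm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SM}{\overline{\mathcal{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\vir}{\mathrm{vir}}

\title[The Weinstein Conjecture for Visible Pages]{The Weinstein Conjecture for Open Books with Gromov--Witten Visible Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

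\begin{abstract}
We call a Liouville domain visible if it is detected by a genus zero Gromov--Witten class of a symplectic manifold containing it. We prove the strong Weinstein conjecture for every contact manifold supported by an open book with a visible page and arbitrary monodromy, and we show that every strong filling of such a manifold is again visible. Our results cover iterated planar contact manifolds, projective contact manifolds, and all open books whose page is a uniruled affine variety. A visible page need not be uniruled, and in each odd dimension at least five the theorem applies to contact manifolds of infinite planarity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Weinstein \cite{We} conjectured that the Reeb vector field of every contact form on a closed manifold has a periodic orbit. This was proved by Viterbo \cite{Vi} for contact type hypersurfaces in $\R^{2n}$, by Hofer \cite{Ho} for overtwisted $3$-manifolds, and by Taubes \cite{Ta} for all $3$-manifolds. In higher dimensions the conjecture is open.

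Every closed contact manifold is supported by an open book \cite{Gi}, so one can look for conditions on the page which imply the conjecture for all monodromies. Abbas, Cieliebak and Hofer \cite{ACH} treated planar surfaces. D\"orner, Geiges and Zehmisch \cite{DGZ} found a contractible orbit when the binding is a hypersurface of restricted contact type in a subcritical Stein manifold. Acu \cite{Ac} treated \emph{iterated planar} open books, whose page is reached from a planar surface by a tower of Lefschetz fibrations, and Acu and Moreno \cite{AM} gave a second proof. Moreno and Zhou \cite{MZ} then defined an invariant called \emph{planarity}. They showed that it is finite for iterated planar manifolds and that its finiteness implies the conjecture; see also \cite{MZ2}. In the results on open books the page is swept out by rational curves, and finite planarity forces the same for every exact filling.

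Here we show that it is enough for the rational curves to sweep out a homologically nontrivial cycle of the page, of any codimension. Let $(X,\omega)$ be a closed, or more generally geometrically bounded, symplectic manifold. Given $E>0$ and $\gamma_1,\dots,\gamma_k\in H^*(X;\R)$, let
$$\Gamma_E(\gamma_1,\dots,\gamma_k)\in H^*(X;\R)$$
be the Gromov--Witten class dual to the locus covered by holomorphic spheres of area $E$ which meet cycles dual to the $\gamma_i$. A compact symplectic manifold $W$ is \emph{visible} if it has a symplectic embedding of codimension zero into some such $X$ for which, for suitable $E$, $k\geq 0$ and $\gamma_i$,
\begin{equation}\label{eq:visible}
\gamma_1|_W=\dots=\gamma_k|_W=0,\qquad \Gamma_E(\gamma_1,\dots,\gamma_k)|_W\neq 0 .
\end{equation}
By a \emph{planar Reeb link} we mean a nonempty finite collection of closed Reeb orbits, possibly repeated or multiply covered, which is the oriented boundary of a map of a compact connected surface of genus zero. Such a collection is null-homologous, as the strong Weinstein conjecture of \cite{ACH} requires.

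\begin{thrm}
Let $(M,\xi)$ be a closed contact manifold of dimension $2n+1\geq 3$, supported by an open book whose page is a visible Liouville domain. Then every contact form for $\xi$ has a closed Reeb orbit. More precisely, for each contact form $\alpha_0$ there is a constant $c$ such that, for every smooth $f>0$, the form $f\alpha_0$ has a planar Reeb link of total period at most $c\max f$.
\end{thrm}

A connected surface with boundary is visible exactly when it is planar, so for $n=1$ we recover \cite{ACH}. The next theorem takes the place of the induction over Lefschetz fibrations in \cite{Ac}.

\begin{thm}\label{thm:heredity}
If $(M,\xi)$ is as in the Main Theorem, then every strong symplectic filling of $(M,\xi)$ is visible.
\end{thm}

For Weinstein pages, most of the restriction on the classes $\gamma_i$ can be dropped, and curves can be counted one homology class at a time.

\begin{thm}\label{thm:weinstein}
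Let $W$ be a Weinstein domain embedded symplectically in a closed symplectic manifold $X$, both of dimension $2n\geq 6$. Suppose that some genus zero Gromov--Witten invariant $\langle \mathrm{PD}(a),\gamma_1,\dots,\gamma_k\rangle_A$ of $X$ is nonzero, where $0\neq A\in H_2(X;\R)$, $a\in H_*(W;\R)$, and each $\gamma_i$ is a product of classes of degree different from $n$. Then the conclusion of the Main Theorem holds for every open book with page $W$.
\end{thm}

\begin{cor}\label{cor:list}
The conclusion of the Main Theorem holds for every open book whose Liouville page $W$ satisfies one of the following conditions. Embeddings of $W$ are symplectic and of codimension zero.
\begin{enumerate}
\item $W$ embeds in a uniruled complex projective manifold with a K\"ahler form. For example, $W$ may be the Liouville domain of any smooth uniruled affine variety.
\item $W$ embeds in a rational or ruled symplectic $4$-manifold, not necessarily minimal.
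\item $\dim W\geq 4$, and $\partial W$ is contactomorphic to a connected hypersurface of restricted contact type in a subcritical Stein manifold.
\item There are Liouville domains $W_1,\dots,W_l=W$ such that $W_1$ is visible and each $\partial W_{i+1}$ is supported by an open book with page $W_i$.
\item $W$ is Weinstein and embeds in a symplectic manifold deformation equivalent to one as in \textup{(1)}.
\end{enumerate}
\end{cor}

Case (4), with $W_1$ a planar surface, contains the main theorem of \cite{Ac}. Case (3) is the setting of \cite{DGZ}, although we do not recover the contractibility of the orbit. Case (5) proves the conjecture for the \emph{projective} contact manifolds of Acu, Etnyre and Ozbagci \cite{AEO}, whose Weinstein pages embed in blow-ups of $\CP^n$. It is one of the properties of planar manifolds which they proposed to extend to that class.

The last result shows that the Main Theorem reaches beyond uniruled pages, and that it does not follow from the criterion of \cite{MZ}.

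\begin{thm}\label{thm:beyond}
Let $n\geq 2$.
\begin{enumerate}
\item Every smooth complex projective variety of complex dimension $n$ is birational to a smooth affine variety whose Liouville domain is visible.
\item There are a visible Weinstein domain $W$ of dimension $2n$ and a monodromy $\tau$ such that the open book with page $W$ and monodromy $\psi\tau$ has infinite planarity for every product $\psi$ of positive Dehn twists. In particular, these contact manifolds are not iterated planar.
\end{enumerate}
\end{thm}

We do not claim, conversely, that every manifold of finite planarity has a visible page.

Several ideas in the proof come from earlier work. Closing up the pages by a symplectic cobordism is due to Eliashberg \cite{El}, and in higher dimensions to \cite{DGZ}. Holomorphic spheres are pushed into a concave end in \cite{DGZ,SZ,AM}. Gromov--Witten invariants were used to find closed characteristics by Liu and Tian \cite{LT}, and by Lu \cite{Lu} in uniruled manifolds. Homological constraints other than a point appear in related problems in the work of Chen \cite{Ch}, Wendl \cite{W1} and Zhou \cite{Zh}. Our contribution is to extend the class $\Gamma_E$, in any degree, from a fiber to a noncompact cobordism whose geometry is again bounded.

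\subsection*{Plan of the paper}
Section \ref{sec:background} recalls open books, monotonicity and the properties of virtual fundamental classes that we use. Section \ref{sec:visible} gives examples of visible pages and constructs the cobordism. Section \ref{sec:proof} computes a Gromov--Witten class of the cobordism in two ways. Far from the boundary it agrees with the class of the fiber. If there is no Reeb link, it vanishes on the concave end. The Main Theorem follows, and the other results are deduced at the end of that section.

\section{Background}\label{sec:background}

Contact structures are co-oriented. Homology and cohomology groups have real coefficients.

\subsection{Liouville domains and open books}\label{ss:ob}
A \emph{Liouville domain} $(W,\lambda)$ is a compact manifold on which $d\lambda$ is symplectic and the vector field dual to $\lambda$ points outward along $B=\partial W$. It has a collar $(0,1]\times B$ on which $\lambda=r\lambda_B$, where $\lambda_B=\lambda|_B$. A Weinstein domain of dimension $2n$ is a Liouville domain with a compatible handle decomposition, whose handles have index at most $n$ \cite{CE}.

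Let $\varphi$ be a symplectomorphism of $W$ which is the identity near $B$. After an isotopy \cite[Lemma 7.3.4]{Ge} we may assume that $\varphi^*\lambda=\lambda+dh$, where $\varphi$ and $h$ are supported in the interior of $W_0=W\setminus\{r>r_0\}$ for some $r_0<1$. Let $\chi:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. Then
$$\lambda_\varphi=\lambda+d(\chi(\theta)h)$$
is a $1$-form on the mapping torus $W_\varphi=W\times[0,1]_\theta/(x,1)\sim(\varphi(x),0)$.

On $\C$ we use the coordinates $t=\pi|z|^2$ and $\theta=\arg(z)/2\pi$. For large $t_1$, glue $(W_\varphi,\lambda_\varphi+t_1d\theta)$ to $(B\times\{t\leq t_1\},\lambda_B+t\,d\theta)$ and round the corner. The result is the contact manifold $\OB(W,\varphi)$. Up to contactomorphism, these are the contact manifolds supported by open books with page $W$ \cite{Gi,Ge,vK}.

\subsection{Almost complex structures}
Let $\alpha$ be a contact form on $M$ with Reeb vector field $R$. An almost complex structure on $((-\infty,0]\times M,d(e^s\alpha))$ is \emph{cylindrical} if it is independent of $s$, sends $\partial_s$ to $R$, and restricts to a $d\alpha$-compatible complex structure on $\ker\alpha$.

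\begin{definition}
Let $J$ be compatible with a symplectic manifold $(X,\omega)$ without boundary, and use the metric $\omega(\cdot,J\cdot)$. A closed subset $S\subset X$ has \emph{bounded geometry} if, for some $\delta>0$, the exponential map at each point of $S$ embeds the closed $\delta$-ball, and the sectional curvature is bounded on the union of these balls. If this holds for $S=X$, then $X$ is \emph{geometrically bounded}, and we regard $J$ as part of its data.
\end{definition}

Closed manifolds and completions of Liouville domains are geometrically bounded. The condition is preserved by products and by changes on a compact set.

\begin{lemma}\label{lem:mono}
Suppose that $S$ has bounded geometry and $E>0$. The stable $J$-holomorphic maps of area at most $E$ with image in $S$ have uniformly bounded diameter. Those which meet a given compact set all lie in one compact set.
\end{lemma}

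\begin{proof}
Monotonicity \cite[Proposition 4.3.1]{Si} gives $\epsilon\in(0,\delta/8)$ and $\hbar>0$ such that a nonconstant closed curve through $p\in S$ has area at least $\hbar$ in the $\epsilon$-ball about $p$. A maximal $2\epsilon$-separated subset of the image therefore has at most $E/\hbar$ points. So the image, which is connected, is covered by that many balls of radius $2\epsilon$ centered on $S$. Both claims follow.
\end{proof}

\subsection{Moduli spaces}\label{ss:moduli}
Let $(X,\omega)$ be a symplectic manifold without boundary, with a compatible $J$. For $E>0$ and $k\geq0$, let $\SM_k(X,E)$ be the space of genus zero stable maps of area $E$ with marked points $x_0,\dots,x_k$, and let $\ev_0,\dots,\ev_k$ be the evaluation maps. By Gromov compactness, the maps with image in a given compact set form a compact subset.

We use the virtual fundamental class given by the global Kuranishi charts of Abouzaid, McLean and Smith \cite{AMS} and of Hirschi and Swaminathan \cite{HS}. Summed over all virtual dimensions, it is a linear functional
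$$[\SM_k(X,E)]^{\vir}:\check H^*_c(\SM_k(X,E))\to\R$$
with the following properties.
\begin{enumerate}
\item[(V1)] If $U\subset X$ is open, its restriction to the open subset $\SM_k(U,E)$ is $[\SM_k(U,E)]^{\vir}$.
\item[(V2)] Let $D$ be an open disk with an area form and a compatible complex structure. Then $\SM_k(X\times D,E)=\SM_k(X,E)\times D$ has virtual class $[\SM_k(X,E)]^{\vir}\times[D]$.
\item[(V3)] On the open set of Fredholm regular maps without automorphisms, it is the usual fundamental class.
\item[(V4)] For closed $X$, the resulting Gromov--Witten invariants are deformation invariant and satisfy the divisor axiom \cite{HS,Hi}.
\end{enumerate}

These references take $X$ to be closed, so we explain how their construction gives (V1)--(V3) as stated. A global chart presents the moduli space as $\sigma^{-1}(0)/G$, where $\sigma$ is an equivariant section of an oriented vector bundle over an oriented manifold $\mathcal T$, and $G$ is a compact group acting with finite stabilizers. The functional multiplies a class by the pullback of the Thom class and integrates over $\mathcal T/G$. For compactly supported classes this does not require $\sigma^{-1}(0)$ to be compact, and it gives (V3). The closedness of $X$ serves to choose finitely many auxiliary data: a line bundle whose curvature tames $J$, a finite covering of the moduli space, and some large integers. If $U\subset X$ is open and relatively compact, these choices can be made for the compact set of stable maps with image in $\overline U$. The construction and the comparison of choices in \cite{HS} then give a chart for $\SM_k(U,E)$, unique up to moves that preserve the functional. A chart for $U$ restricts to a chart for any smaller open set. Exhausting $X$ defines the functional and gives (V1).

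For (V2), pull the auxiliary data back from $X$. The $D$-component of the thickened equation has the form $\bar\partial w+\nu=0$, where $\nu$ is the $(0,1)$-form associated with a vector in the additional summand of the obstruction bundle. Since $H^1(\Sigma,\mathcal O)=0$ for a nodal curve $\Sigma$ of genus zero, there is exactly one solution for each such vector and each value of $w(x_0)$. Near the zero set, the chart for $X\times D$ is thus the product of the chart for $X$ with $D$, stabilized by a complex vector bundle.

\begin{definition}\label{def:gamma}
Suppose that $\ev_0$ is proper. For $\gamma=(\gamma_1,\dots,\gamma_k)$ in $H^*(X)$, the \emph{Gromov--Witten class} $\Gamma_E(\gamma)=\Gamma^X_E(\gamma)\in H^*(X)$ is defined through Poincar\'e duality by
$$\int_X\eta\cup\Gamma_E(\gamma)=[\SM_k(X,E)]^{\vir}\big(\ev_0^*\eta\cup\ev_1^*\gamma_1\cup\dots\cup\ev_k^*\gamma_k\big),\qquad \eta\in H^*_c(X).$$
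\end{definition}

This class need not be homogeneous. It vanishes on every open set disjoint from the image of $\ev_0$. By Lemma \ref{lem:mono}, it is defined whenever $X$ is geometrically bounded. For closed $X$ it is a finite sum $\sum_A\Gamma_A(\gamma)$ over the classes $A\in H_2(X)$ of area $E$, and up to sign $\Gamma_A(\gamma)$ takes the value $\langle\mathrm{PD}(a),\gamma_1,\dots,\gamma_k\rangle_A$ on a homology class $a$.

\section{Open books with visible pages}\label{sec:visible}

\subsection{Visible domains}
Visibility was defined in \eqref{eq:visible}. It is unchanged by rescaling the symplectic form. For Liouville domains it is also unchanged by deformation. Indeed, deformation equivalent domains have exact symplectomorphic completions \cite[Proposition 11.8]{CE}, so a rescaled copy of either embeds in the other by a homotopy equivalence. Note also that $[\omega]$ vanishes on any Liouville domain in $X$.

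\begin{example}\label{ex:planar}
A compact planar surface embeds in a sphere of some area $E$. Here $\SM_0(S^2,E)=S^2$ and $\Gamma_E=1$, so the surface is visible. No other connected surface $X$ contains a nonconstant holomorphic sphere, so surfaces of positive genus are not visible.
\end{example}

The following argument is due to Koll\'ar and Ruan; see \cite{HLR}. We repeat it because we need a particular insertion and a sum over all classes of one area.

\begin{lemma}\label{lem:uniruled}
Let $X$ be a connected uniruled complex projective manifold with a K\"ahler form $\omega$. There are $E>0$ and $d\geq1$ such that the degree zero part of $\Gamma_E([\omega]^d)$ is positive. Hence every Liouville domain of codimension zero in $X$ is visible.
\end{lemma}

\begin{proof}
Choose a very general point $p$, so that every rational curve through $p$ is free \cite[Proposition 4.14]{De}. Let $E$ be the least area of such a curve. An element of $N=\ev_0^{-1}(p)\subset\SM_1(X,E)$ has exactly one nonconstant component, and this component maps birationally onto a free curve. So the element is regular and has no automorphisms, and $\ev_0$ is a submersion at it. Thus $N$ is a compact complex manifold. Its components have positive dimension because $x_1$ can move. Let $d$ be the complex dimension of one of them. By (V3), the degree zero part of $\Gamma_E([\omega]^d)$ is
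$$\sum_{N'}\int_{N'}\ev_1^*\omega^d,$$
where $N'$ runs over the components of dimension $d$.

The map $\ev_1:N\to X$ has finite fibers over $X\setminus\{p\}$. Otherwise a rational curve of area $E$ would move while passing through two fixed points, one of which is $p$. Bend and break \cite[Proposition 3.2]{De} would then give a rational curve of smaller area through $p$. So $\ev_1$ is generically finite on each $N'$, and each integral is positive.
\end{proof}

A smooth affine variety is the complement of an ample divisor in a smooth projective variety, and its Liouville domain is a sublevel set of a K\"ahler potential on this complement. The lemma therefore applies to every smooth uniruled affine variety.

\begin{example}\label{ex:ruled}
Let $W$ be a Liouville domain in a rational or ruled symplectic $4$-manifold $X$. After a small blow-up outside $W$, we may assume that $X$ contains an embedded symplectic sphere $S$ of square zero. Let $E$ be its area. The degree zero part of $\Gamma_E$ is the sum of the invariants $\langle\mathrm{pt}\rangle_A$ over the classes with $\omega(A)=E$ and $c_1(A)=2$. For generic $J$, the stable maps in these classes through a generic point are simple immersed spheres, and each counts positively by automatic transversality \cite[Chapter 7]{W2}. The class $[S]$ contributes one sphere \cite{Mc}. So the sum is positive and $W$ is visible.
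\end{example}

\begin{example}\label{ex:subcritical}
Let $W$ be as in Corollary \ref{cor:list}(3). By Cieliebak's splitting theorem \cite[Section 14.4]{CE}, $\partial W$ is the convex boundary of a compact domain in $\widehat V\times\C$, where $\widehat V$ is the completion of a connected Weinstein domain of positive dimension. Place this domain in $\widehat V\times S^2$, where $S^2$ has large area $E$. Replace it by a rescaled copy of $W$ together with a piece of the symplectization of $\partial W$. The resulting connected manifold $X$ is geometrically bounded, with $J$ a product outside a compact set. By Lemma \ref{lem:mono}, a stable map of area $E$ through a distant point stays in the product region. It is constant in the exact factor $\widehat V$, so it is a fiber $\{v\}\times S^2$. By (V3), the degree zero part of $\Gamma_E$ is $1$, and $W$ is visible.
\end{example}

In the next family the detecting class has positive degree.

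\begin{lemma}\label{lem:exceptional}
Let $X\subset\CP^N$ be a smooth connected variety of complex dimension $n\geq2$. Suppose that $X$ contains a linear subspace $P\cong\CP^{n-1}$ with normal bundle $\mathcal O(-1)$, and that every line in $X$ lies in $P$. If $\Sigma$ is a smooth hyperplane section, then the Liouville domain $W$ of $X\setminus \Sigma$ is visible.
\end{lemma}

\begin{proof}
Normalize the Fubini--Study form so that its class is the hyperplane class $H$. Then $H|_W=0$. The stable maps of area $1$ are the lines in $P$. They are regular, because $TX$ restricts to each as an extension of $\mathcal O(-1)$ by $\mathcal O(2)\oplus\mathcal O(1)^{n-2}$. The map $(\ev_0,\ev_1):\SM_1(X,1)\to P\times P$ is birational. By (V3),
$$\Gamma_1(H^{n-1})=\mathrm{PD}[P]\in H^2(X).$$
Since $\Sigma$ is connected, the kernel of $H^2(X)\to H^2(W)$ is spanned by $H$. Suppose that $\mathrm{PD}[P]=bH$. Evaluating on a line gives $b=-1$, while multiplying by $H^{n-1}$ gives $b>0$. Hence $\mathrm{PD}[P]|_W\neq0$.
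\end{proof}

\subsection{The cobordism}\label{ss:cobordism}
Let $M=\OB(W,\varphi)$, and let $W$ be embedded in a geometrically bounded manifold $(X,\omega,J_X)$ of the same dimension. We build a noncompact version of the cobordism of \cite{El,DGZ}, using the notation of Section \ref{ss:ob}.

Extend $\varphi$ by the identity to $X$, and let $X_\varphi$ be its mapping torus. Fix $t_0>1+\max|\chi'h|$ and put $t_1=t_0+1$. Define
$$Y=\big((X\setminus W_0)\times\C\big)\cup\big(X_\varphi\times(t_0,\infty)\big),$$
where the two open pieces are identified along $(X\setminus W_0)\times\{t>t_0\}$. The form $\omega+dt\wedge d\theta$ is symplectic on $Y$, and there is a projection $\Pi:Y\to\C$.

On the part of $Y$ where the fiber coordinate $x$ lies in $W$, the symplectic form has the primitive
$$\Lambda=\lambda_\varphi+t\,d\theta=\lambda+\chi\,dh+(t+\chi'h)\,d\theta .$$
Its Liouville vector field has $\partial_t$-component $t+\chi'h$, and equals $r\partial_r+t\partial_t$ for $r>r_0$. It therefore points out of the region $Q=\{x\in W,\ t\leq t_1\}$ along both faces of
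$$\partial Q=(W_\varphi\times\{t_1\})\cup(B\times\{t\leq t_1\}).$$
Round the corner inside $Q$, transversely to this vector field. Then $\partial Q$ becomes $M$, with the contact form $\alpha_0=\Lambda|_M$ of Section \ref{ss:ob}. Let $C$ be the closure of $Y\setminus Q$. It is a symplectic manifold with compact concave boundary $(M,\alpha_0)$.

Choose compatible almost complex structures $J_\theta$ on the fibers of $X_\varphi$ which equal $J_X$ outside $W_0$, and equal $J_X$ everywhere for $0\leq\theta\leq\frac12$. Choose a complex structure $j$ on $\C$, compatible with $dt\wedge d\theta$, such that $j\partial_t=\partial_\theta$ for $t\geq1$. Then $J_C=J_\theta\oplus j$ is compatible with the symplectic form, and $\Pi$ is $(J_C,j)$-holomorphic. Over the strip
$$\Omega=\{t>t_1,\ 0<\theta<\tfrac12\},$$
the manifold $C$ is the product $X\times\Omega$, both symplectically and as an almost complex manifold.

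\begin{lemma}\label{lem:cobordism}
Let $F$ be a possibly noncompact symplectic manifold with convex boundary $(M,\alpha_0)$. Let $Z=F\cup_M C$, and let $J$ be a compatible almost complex structure on $Z$ which extends $J_C$.
\begin{enumerate}
\item For every compact $K\subset F$, the set $K\cup C$ has bounded geometry.
\item If $\gamma\in H^*(X)$ and $\beta\in H^*(F)$ agree on the page $W\subset M$, then some class in $H^*(Z)$ restricts to $\beta$ on $F$ and to $\gamma$ on each fiber $X\times\{z\}$, $z\in\Omega$.
\item For $z\in\Omega$, the inclusions of $W\times\{z\}$ and of the page $W\subset M$ are homotopic in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a compact set, $C$ is the union of $(X\setminus\operatorname{int}W)\times\C$ and $X_\varphi\times[t_1,\infty)$. So there is $\delta>0$ such that, for every point of $C$ outside a larger compact set, the $\delta$-ball about it is isometric to a ball in $X\times(\C,j)$ or in $X_\varphi\times\R$. Both models are geometrically bounded, since $(\C,j)$ has a flat cylindrical end and $X_\varphi$ agrees with $X\times S^1$ outside a compact set. This proves (1).

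For (2) and (3) we may ignore the rounding. Put $X'=X\setminus\operatorname{int}W$ and $\Delta=\{t\leq t_1\}$, and let $z_1\in\partial\Delta$ be the point with $\theta=\frac14$. Pushing $t$ down to $t_1$ deformation retracts $Z$ onto $F\cup(X'\times\Delta)$, where the two pieces meet in $B\times\Delta$. Next, $X'\times\Delta$ deformation retracts onto $(B\times\Delta)\cup(X'\times\{z_1\})$. Hence $Z$ deformation retracts onto the union of $F$ and the fiber $X\times\{z_1\}$, and these meet in a page. This fiber is isotopic to every fiber over $\Omega$, which gives (3). The Mayer--Vietoris sequence gives (2).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Setup}
We keep the notation of Section \ref{ss:cobordism}. The following proposition will be applied twice, once with $F$ the negative half of the symplectization of $M$ and once with $F$ a filling.

\begin{prop}\label{prop:main}
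Let $F$, $Z$ and $J$ be as in Lemma \ref{lem:cobordism}, and let $E>0$. Suppose that there is a compact set $K\subset F$ such that every nonconstant $J$-holomorphic sphere of area at most $E$ lies in $K\cup C$. For $i=1,\dots,k$, let $\gamma_i\in H^*(X)$ and $\beta_i\in H^*(F)$ agree on $W$. Then there are classes $\tilde\gamma_i\in H^*(Z)$ with $\tilde\gamma_i|_F=\beta_i$ such that $\Gamma^Z_E(\tilde\gamma)$ is defined and
\begin{enumerate}
\item $\Gamma^Z_E(\tilde\gamma)$ restricts to $\Gamma^X_E(\gamma)|_W$ on the page $W\subset M$;
\item $\Gamma^Z_E(\tilde\gamma)$ restricts to zero on $Z\setminus(K\cup C)$.
\end{enumerate}
\end{prop}

We first show that the hypothesis on spheres holds when $F$ is a cylindrical end without short Reeb links.

\subsection{Compactness in the concave end}
For nondegenerate forms, statements of the following kind are usually deduced from compactness in symplectic field theory \cite{BEHWZ}; compare \cite{ACH,SZ,AM}. We give a direct proof by slicing, which needs no nondegeneracy.

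\begin{lemma}\label{lem:end}
Let $(Z,\omega_Z)$ contain $((-\infty,0]\times M,d(e^s\alpha))$ as a closed subset of codimension zero, and let $J$ be compatible with $\omega_Z$ and cylindrical on this subset. Suppose that $\alpha$ has no planar Reeb link of total period at most $E$. Then there is $L>0$ such that no nonconstant $J$-holomorphic sphere of area at most $E$ meets $\{s<-L\}$.
\end{lemma}

\begin{proof}
Give $M$ the metric $\alpha\otimes\alpha+d\alpha(\cdot,J\cdot)$. Let $u:S^2\to Z$ be a nonconstant holomorphic sphere of area at most $E$ which meets $\{s<-L\}$. Where $u$ maps to the end, write $u=(a,v)$. The end is exact, so $u$ does not lie in it, and $a$ takes every value in $(-L,0)$.

\smallskip
\emph{Step 1: energy.} For a regular value $s\in(-L,0)$ of $a$, let $S_s=\{a\leq s\}$. It is a nonempty compact planar surface, and each of its components has boundary. By Stokes' theorem,
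$$A(s):=\int_{\partial S_s}v^*\alpha=\int_{S_s}v^*d\alpha,\qquad e^sA(s)=\int_{S_s}u^*\omega_Z\leq E .$$
Since $v^*d\alpha\geq0$, the function $A$ is nondecreasing. Letting $s\to0$ gives
\begin{equation}\label{eq:energy}
A(s)\leq\int_{\{a<0\}}v^*d\alpha\leq E .
\end{equation}

\smallskip
\emph{Step 2: a slice which is almost a Reeb link.} At a point where $da\neq0$, take a holomorphic coordinate $x+iy$ with $a_x>0$ and $a_y=0$ at that point. Then $\partial_y$ is positively tangent to the boundary of the sublevel set. Let $v_x^\xi$ and $v_y^\xi$ be the components of $v_x$ and $v_y$ in $\ker\alpha$. The equation $u_y=Ju_x$ gives
$$\alpha(v_y)=a_x>0,\qquad \alpha(v_x)=0,\qquad v_y^\xi=Jv_x^\xi .$$
Put $\rho=|v_y^\xi|/a_x$. Then $v^*d\alpha=\rho^2\,da\wedge v^*\alpha$ on $\{da\neq0\}$. Fubini's theorem and \eqref{eq:energy} give
$$\int_{-L}^0\Big(\int_{\partial S_s}\rho^2\,v^*\alpha\Big)ds\leq E .$$
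So the inner integral is at most $E/L$ for some regular value $s$. Take one component of $S_s$. Since $v^*\alpha$ is positive on its boundary circles, we can parametrize their images as loops $c_i:\R/T_i\Z\to M$, $i=1,\dots,m$, with $\alpha(\dot c_i)=1$. Then $|\dot c_i-R|=\rho$. The loops bound a connected planar surface in $M$ and satisfy
\begin{equation}\label{eq:loops}
\sum_{i=1}^m T_i\leq E,\qquad \sum_{i=1}^m\int_0^{T_i}|\dot c_i-R(c_i)|^2\leq\frac EL .
\end{equation}

\smallskip
\emph{Step 3: no loop is short.} There is $\kappa>0$ such that $|\int_c\alpha|\leq\kappa\operatorname{length}(c)^2$ for every loop $c$ in $M$. For short loops this follows from Stokes' theorem on a cone in a coordinate ball. For the others it follows from $|\int_c\alpha|\leq\operatorname{length}(c)$. Since $|\dot c_i|^2=1+|\dot c_i-R|^2$, the Cauchy--Schwarz inequality gives
$$T_i\leq\kappa\operatorname{length}(c_i)^2\leq\kappa\,T_i\,(T_i+E/L).$$
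If $L\geq2\kappa E$, then $T_i\geq1/(2\kappa)$ for all $i$, and hence $1\leq m\leq2\kappa E$.

\smallskip
\emph{Step 4: the limit.} If the lemma fails, we obtain such loops for a sequence $L\to\infty$. Pass to a subsequence along which $m$ is constant and each $T_i$ converges. The limiting periods are positive by Step 3. Reparametrized linearly by $\R/\Z$, the loops are bounded in $W^{1,2}$, so a further subsequence converges uniformly. By \eqref{eq:loops}, the limits are closed Reeb orbits of total period at most $E$. They are freely homotopic to the approximating loops, so they bound a connected planar surface. This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
The image of a stable map of area $E$ is a union of nonconstant spheres, so it lies in $K\cup C$. By Lemmas \ref{lem:cobordism}(1) and \ref{lem:mono}, the map $\ev_0:\SM_k(Z,E)\to Z$ is proper, and these images have diameter less than some constant $\ell$. Choose $\tilde\gamma_i$ by Lemma \ref{lem:cobordism}(2). Then $\Gamma_E^Z(\tilde\gamma)$ is defined. Statement (2) holds because the open set $Z\setminus(K\cup C)$ is disjoint from the image of $\ev_0$.

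To prove (1), choose an open disk $D\subset\Omega$ on which $t>t_1+\ell$, and let
$$U=\Pi^{-1}(D)=X\times D.$$
Let $u\in\SM_k(Z,E)$ satisfy $u(x_0)\in U$. Since $|dt|=1$ on $X_\varphi\times[t_1,\infty)$, the diameter bound keeps the image of $u$ inside $X_\varphi\times(t_1,\infty)$. So $\Pi\circ u$ is a holomorphic map from a closed connected nodal curve to an open half-cylinder, and it is constant. Hence
$$\ev_0^{-1}(U)=\SM_k(U,E)=\SM_k(X,E)\times D .$$
For $\eta\in H^*_c(U)$, the class $\ev_0^*\eta$ has compact support in this open subset. By (V1),
$$\Gamma^Z_E(\tilde\gamma)|_U=\Gamma^U_E(\tilde\gamma|_U).$$
The class $\tilde\gamma_i|_U$ is the pullback of $\gamma_i$ from $X$. By (V2), the right side is therefore the pullback of $\Gamma^X_E(\gamma)$. Restrict to $W\times\{z\}$ for some $z\in D$ and apply Lemma \ref{lem:cobordism}(3). \qed

\subsection{Proof of the Main Theorem}\label{ss:mainproof}
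We prove the conclusion under the following hypothesis on an embedding $W\subset X$, which is weaker than \eqref{eq:visible}:
\begin{equation}\label{eq:weak}
\text{each }\gamma_i|_W\text{ extends to a class in }H^*(M),\qquad \Gamma^X_E(\gamma)|_W\neq0 .
\end{equation}

Changing the reference form only changes the constant $c$, so let $\alpha_0$ be the form of Section \ref{ss:cobordism}. We show that $c=2E$ works. By scaling, we may assume that $\max f=\frac12$. Suppose that $\alpha=f\alpha_0$ has no planar Reeb link of total period at most $E$.

Let $F=((-\infty,0]\times M,d(e^s\alpha_0))$ and $Z=F\cup_MC$. The map
$$(s,x)\mapsto(s+\log f(x),x)$$
embeds $((-\infty,0]\times M,d(e^s\alpha))$ symplectically as a closed subset of $Z$, disjoint from $C$. Choose a compatible $J$ which is cylindrical for $\alpha$ on this subset and equals $J_C$ on $C$.

By Lemma \ref{lem:end} there is $L$ such that every nonconstant sphere of area at most $E$ avoids the image $F_L$ of $(-\infty,-L)\times M$. The set $K=F\setminus F_L$ is compact. By \eqref{eq:weak}, each $\gamma_i|_W$ extends to a class $\beta_i\in H^*(F)=H^*(M)$. So Proposition \ref{prop:main} applies.

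By part (2) of the proposition, $\Gamma^Z_E(\tilde\gamma)$ vanishes on $F_L$. The inclusion $F_L\subset F$ is a homotopy equivalence, so this class vanishes on $F$, and in particular on the page $W\subset M$. By part (1), $\Gamma^X_E(\gamma)|_W=0$. This contradicts \eqref{eq:weak}. \qed

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:heredity}]
Let $X$, $E$ and $\gamma_i$ satisfy \eqref{eq:visible} for the page $W$, and let $F_0$ be a strong filling of $M$. Rescale $F_0$ and attach a piece of the symplectization of $M$, to obtain a filling $F$ with boundary form $\alpha_0$. By Lemma \ref{lem:cobordism}(1), $Z=F\cup_MC$ is geometrically bounded. Apply Proposition \ref{prop:main} with $K=F$ and $\beta_i=0$. The classes $\tilde\gamma_i$ vanish on $F$. The class $\Gamma^Z_E(\tilde\gamma)$ does not, since it is nonzero on $W\subset F$. As $F_0\subset F$ is a homotopy equivalence, $F_0$ is visible.
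\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weinstein}]
We verify \eqref{eq:weak}. The complement of the page in $M$ is $\operatorname{int}W\times(0,1)$, so
$$H^q(M,W)\cong H^q_c(\operatorname{int}W\times(0,1))\cong H_{2n+1-q}(W)=0\qquad\text{for }q\leq n .$$
Thus $H^q(M)\to H^q(W)$ is onto for $q<n$. It is also onto for $q>n$, where the target is zero. Hence every product of classes of degree different from $n$ extends from $W$ to $M$.

Let $E=\omega(A)$. Only finitely many classes $A_1=A,A_2,\dots,A_l\in H_2(X)$ of area $E$ are represented by stable maps. Choose $\zeta\in H^2(X)$ for which the numbers $\zeta(A_i)$ are distinct. With $m$ additional insertions of $\zeta$, the divisor axiom gives
$$\Gamma_E(\gamma,\zeta,\dots,\zeta)=\sum_{i=1}^l\zeta(A_i)^m\,\Gamma_{A_i}(\gamma).$$
By hypothesis $\Gamma_{A_1}(\gamma)|_W\neq0$. The Vandermonde matrix is invertible, so the left side is nonzero on $W$ for some $0\leq m<l$. Since $n\neq2$, the class $\zeta|_W$ also extends to $M$. So \eqref{eq:weak} holds, and Section \ref{ss:mainproof} applies.
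\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
In cases (1), (2) and (3), the page is visible by Lemma \ref{lem:uniruled}, Example \ref{ex:ruled} and Example \ref{ex:subcritical}. In case (4) it is visible by induction, using Theorem \ref{thm:heredity}. This case includes the iterated planar pages, by Example \ref{ex:planar} and because the boundary of a Lefschetz fibration over the disk is supported by an open book whose page is the fiber.

In case (5), let $\dim W=2n$. If $n=1$, the page is planar. If $n=2$, the ambient manifold is rational or ruled, since this property is invariant under deformation \cite{Mc,W2}, and we are in case (2). Let $n\geq3$, and let $H$ be the K\"ahler class of the projective model. By Lemma \ref{lem:uniruled}, $\langle\mathrm{pt},H^d\rangle_A\neq0$ for some $d$ and some $A\neq0$. This invariant is unchanged by deformation, so Theorem \ref{thm:weinstein} applies with $a$ the class of a point.
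\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
(1) Let $X_0$ be a smooth projective variety with an ample class $H_0$. Let $b:X\to X_0$ be the blow-up of a point, with exceptional divisor $P$. For large $m$, both $H=m\,b^*H_0-[P]$ and $H-b^*H_0$ are very ample. The class $H$ embeds $P$ linearly. A curve not contained in $P$ has positive degree for both $b^*H_0$ and $H-b^*H_0$, so it is not a line. Lemma \ref{lem:exceptional} now applies.

(2) Apply the same construction to an abelian variety of dimension $n+1$. This gives $\widetilde X\subset\CP^N$ whose rational curves all lie in the linearly embedded exceptional divisor $\widetilde P\cong\CP^n$. A general hyperplane section $X$ of $\widetilde X$ satisfies the hypotheses of Lemma \ref{lem:exceptional}, with $P=X\cap\widetilde P$. Let $W$ be the visible Weinstein domain given by that lemma.

Let $V$ be the Liouville domain of the affine variety $\widetilde X\setminus X$. Its boundary is the Boothby--Wang bundle over $X$, which is $\OB(W,\tau)$ for the fibered Dehn twist $\tau$ \cite{CDvK}. McLean \cite{ML} proved that a smooth affine variety is covered by rational curves if its Liouville domain is $k$-uniruled, in his symplectic sense, for some $k$. So $V$ is not $k$-uniruled for any $k$. By \cite[Theorem B]{MZ}, a contact manifold with an exact filling which is not $k$-uniruled has planarity at least $k+1$. Hence $\OB(W,\tau)$ has infinite planarity.

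Composing the monodromy with a positive Dehn twist corresponds to attaching a Weinstein handle \cite{vK}. So there is an exact cobordism with concave end $\OB(W,\tau)$ and convex end $\OB(W,\psi\tau)$. The planarity of the convex end is at least that of the concave end \cite[Theorem A]{MZ}, so it is infinite as well. Finally, iterated planar manifolds have finite planarity \cite[Theorem B]{MZ}.
\end{proof}

For $\psi=\mathrm{id}$, the manifold in Theorem \ref{thm:beyond}(2) has a periodic Reeb flow, and the Weinstein conjecture for it also follows from \cite{AFM}. The Main Theorem gives the conjecture for every monodromy on the same page.

\begin{thebibliography}{BEHWZ}

\bibitem[ACH]{ACH} C. Abbas, K. Cieliebak and H. Hofer, \emph{The Weinstein conjecture for planar contact structures in dimension three}, Comment. Math. Helv. 80 (2005).

\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

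\bibitem[Ac]{Ac} B. Acu, \emph{The Weinstein conjecture for iterated planar contact structures}, arXiv:1710.07724.

\bibitem[AEO]{AEO} B. Acu, J. B. Etnyre and B. Ozbagci, \emph{Generalizations of planar contact manifolds to higher dimensions}, arXiv:2006.02940.

\bibitem[AM]{AM} B. Acu and A. Moreno, \emph{Planarity in higher-dimensional contact manifolds}, arXiv:1810.11448.

\bibitem[AFM]{AFM} P. Albers, U. Fuchs and W. J. Merry, \emph{Orderability and the Weinstein conjecture}, Compos. Math. 151 (2015).

\bibitem[BEHWZ]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem[Ch]{Ch} W. Chen, \emph{Pseudo-holomorphic curves and the Weinstein conjecture}, Comm. Anal. Geom. 8 (2000).

\bibitem[CDvK]{CDvK} R. Chiang, F. Ding and O. van Koert, \emph{Open books for Boothby--Wang bundles, fibered Dehn twists and the mean Euler characteristic}, J. Symplectic Geom. 12 (2014).

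\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and Back}, Amer. Math. Soc., 2012.

\bibitem[De]{De} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Springer, 2001.

\bibitem[DGZ]{DGZ} M. D\"orner, H. Geiges and K. Zehmisch, \emph{Open books and the Weinstein conjecture}, arXiv:1210.7947.

\bibitem[El]{El} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004).

\bibitem[Ge]{Ge} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi]{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing, vol. II, 2002.

\bibitem[Hi]{Hi} A. Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[HS]{HS} A. Hirschi and M. Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

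\bibitem[Ho]{Ho} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).

\bibitem[HLR]{HLR} J. Hu, T.-J. Li and Y. Ruan, \emph{Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. 172 (2008).

\bibitem[LT]{LT} G. Liu and G. Tian, \emph{Weinstein conjecture and GW invariants}, arXiv:dg-ga/9712020.

\bibitem[Lu]{Lu} G. Lu, \emph{The Weinstein conjecture in the uniruled manifolds}, arXiv:math/0001137.

\bibitem[Mc]{Mc} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem[ML]{ML} M. McLean, \emph{Symplectic invariance of uniruled affine varieties and log Kodaira dimension}, Duke Math. J. 163 (2014).

\bibitem[MZ1]{MZ} A. Moreno and Z. Zhou, \emph{A landscape of contact manifolds via rational SFT}, arXiv:2012.04182.

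\bibitem[MZ2]{MZ2} A. Moreno and Z. Zhou, \emph{RSFT functors for strong cobordisms and applications}, arXiv:2308.00370.

\bibitem[Si]{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic Curves in Symplectic Geometry, Birkh\"auser, 1994.

\bibitem[SZ]{SZ} S. Suhr and K. Zehmisch, \emph{Polyfolds, cobordisms, and the strong Weinstein conjecture}, arXiv:1411.5016.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007).

\bibitem[vK]{vK} O. van Koert, \emph{Lecture notes on stabilization of contact open books}, M\"unster J. Math. 10 (2017).

\bibitem[Vi]{Vi} C. Viterbo, \emph{A proof of Weinstein's conjecture in $\R^{2n}$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).

\bibitem[We]{We} A. Weinstein, \emph{On the hypotheses of Rabinowitz' periodic orbit theorems}, J. Differential Equations 33 (1979).

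\bibitem[W1]{W1} C. Wendl, \emph{Contact hypersurfaces in uniruled symplectic manifolds always separate}, arXiv:1202.4685.

\bibitem[W2]{W2} C. Wendl, \emph{Holomorphic Curves in Low Dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem[Zh]{Zh} Z. Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.

\end{thebibliography}
\end{document}
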